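\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\hop}[2]{(#1{\to}#2)}

\begin{document}
\title{Sheared Pipes and Extra Space for Domino Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local moves on domino tilings of boxes of any dimension $d$.
In dimension $d\ge4$, tilings were known to become connected after adding
a number of floors which depends on the base in an uncontrolled way.
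We prove that extra space of thickness depending only on $d$ is enough.
With such space, flips and trits connect all tilings, and for $d\ge4$
flips alone connect all tilings of equal twist.
The proofs use conservation of flux along sheared pipes, which resemble the pipes of
Khesin and Saldanha. For flips over general bases in dimension three,
helicity rules out a uniform bound.
\end{abstract}

\section{Introduction}

Domino tilings in dimension $d\ge3$ have two basic local moves.
A \textit{flip} rotates two parallel dominoes with a common long side.
A \textit{trit} rearranges three mutually perpendicular dominoes in a
$2\times2\times2$ cube. Flips preserve the \textit{twist}, which is an integer for
$d=3$ \cite{MS2} and a residue mod $2$ for $d\ge4$ \cite{KS1},
while a trit changes it by one.
General connectivity theorems for these moves require extra space.
One either refines the region \cite{FKMS}, or puts $M$ floors of vertical
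dominoes on top of it. For almost every box-shaped base there is an $M$,
depending on the base, for which equal twist implies connectivity by flips
\cite{S,KS1}. The proofs give no practical bound, and estimating the extra space
is posed as a problem in \cite{S,KS2}.

In this paper we show that for boxes \textit{the extra space need not grow with the box}.
Khesin and Saldanha \cite{KhS} thread pipes
through the dominoes and identify the twist with the relative helicity of the
resulting divergence-free field. This view of the twist motivates Theorem~\ref{theo:fork}.
For boxes we use two ideas.
First, along sheared pipes resembling theirs, conservation of flux finds
two dominoes which can cancel each other, together with a route between them.
Second, the helicity produced by a trit is a local object. We store it in a small
piece of tiling, and carry this piece away by flips.

\medskip

Here are the results. Let $D=[1,L_1]\times\dots\times[1,L_n]\subset\ZZ^n$,
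where $n=d-1$, all $L_i\ge2$ and $L_1$ is even. Points of $\cR_N=D\times[1,N]$
stand for unit cubes. For even $M$, \textit{adding $M$ floors} to a tiling of
$\cR_N$ means extending it to $\cR_{N+M}$ by vertical dominoes.
\textit{Adding a collar of width $M$} means extending the box by $M$ in both senses of
every axis, and filling the new part with dominoes parallel to the first axis.

\begin{theo}\label{theo:main}
For every $d\ge4$ there is $M=M(d)$ with the following property.
Two tilings of a $d$-dimensional box have the same twist if and only if
they can be joined by flips after adding a collar of width $M$.
\end{theo}

For large boxes most of the collar is not used: $M$ floors and a single layer along
each of two opposite walls suffice (Theorem~\ref{theo:precise}).
If trits are allowed, floors alone suffice.

\begin{theo}\label{theo:trits}
For every $d\ge3$ there is $M=M(d)$ such that any two tilings of a
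$d$-dimensional box $\cR_N$ can be joined by flips and trits after adding $M$ floors.
\end{theo}

Neither theorem holds in general with $M=0$ (Example~\ref{ex:frozen}).
In dimension three, units of helicity do not cancel in pairs, and storing them takes room.

\begin{theo}\label{theo:fork}
There are $c>0$ and arbitrarily large quadriculated disks $D\subset\ZZ^2$ with the
following property. Two tilings of some cylinder over $D$ can be joined by flips
after adding sufficiently many floors, but not after adding fewer than $c|D|$ floors.
\end{theo}

\begin{remark}
Without extra space, Hartarsky, Lichev and Toninelli \cite{HLT} proved that moves of
bounded size connect the tilings of $[1,2]^d$, and that each of their components
on $[1,L]^d$ has at least $e^{cL^{d-2}}$ elements. For $d=3$ it has been conjectured
that flips and trits need no extra space \cite{MS2,HLT}.
Our theorems do not decide ergodicity without extra space.
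We also do not know whether the two wall layers in Theorem~\ref{theo:precise} can be
omitted, or whether Theorem~\ref{theo:fork} has an analogue for rectangles.
The constants $M(d)$ come from finitely many local configurations, and we have not computed them.

Several of our tools are borrowed. Words of hops are paths in Saldanha's domino complex
\cite{S}, written in terms of particles on a graph \cite{Ab} and treated as heaps \cite{V}.
Adjacent floors are superimposed in \cite{MS1}, and translated matchings in \cite{KRS}.
Second differences of the numbers of vertical dominoes appear in \cite{HLT},
and hopfions in \cite{FHNQ}.
\end{remark}

Sections~\ref{sec:words} and \ref{sec:twist} translate tilings into words and
explain how to make a local change of a word with few extra floors.
Section~\ref{sec:pipes} introduces sheared pipes and proves Theorem~\ref{theo:trits}.
Section~\ref{sec:examples} contains the examples on which the local theory rests.
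Theorem~\ref{theo:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{theo:fork} in Section~\ref{sec:fork}.
The Appendix computes the group of local words.

\section{Domino tilings, words and local moves}\label{sec:words}

Points of $D$ are \textit{sites}, and $|a|$ is the sum of the coordinates of a site $a$.
Points $(a,z)$ of $\cR_N$ are \textit{cells}. \textit{Level} $z$ separates floors
$z$ and $z+1$.

Suppose that some sites carry indistinguishable tokens. A \textit{hop} $\hop ab$ moves a
token to an adjacent vacant site, and a \textit{word} is a sequence of hops which can
be performed in turn. The \textit{depth} of a word is the maximal length of a subsequence
in which consecutive hops share a site.

A tiling defines a token set $p_z$ at each level. Start with the sites for which
$|a|+z$ is even, and reverse the status of each site where a vertical domino
crosses level $z$. Then $p_z$ is obtained from $p_{z-1}$ by one hop along
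each horizontal domino of floor $z$, starting from its end with $|a|+z$ odd.
The sets $p_0$ and $p_N$ are checkerboards independent of the tiling.
Thus a tiling gives a word from $p_0$ to $p_N$.

Conversely, distribute a word from $p_0$ to $p_N$ among the floors so that
the hops at each site have strictly increasing floors and obey this parity rule.
The gaps left in every column have even length, so we obtain a tiling.
Successive hops at a site alternately enter and leave it, so the rule assigns
them opposite parities. Placing each hop as low as possible, we can therefore
fit a word of depth $h$ into any $h+1$ consecutive floors.

Consider the following relations, where $a,b,c,d$ go around a unit square.
\begin{itemize}
\item[(R0)] Hops with no common site commute.
\item[(R1)] $\hop ab\hop ba=1$.
\item[(R2)] $\hop ab\hop cd=\hop ad\hop cb$.
\item[(R3)] $\hop ab\hop bc=\hop ad\hop dc$ if the square has one token, and
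$\hop bc\hop ab=\hop dc\hop ad$ if it has three.
\end{itemize}
We call two words \textit{equal} if they are related by (R0)--(R2).
Closed words at a token set then form a group.
If a square has just one token or just one vacancy, its \textit{loop}
is the word taking that token or vacancy once around it.
Relation (R3) says that loops are trivial.

\begin{lemma}\label{lem:dictionary}
Tilings of $\cR_N$ whose words agree up to {\rm(R0)} are joined by flips.
Moreover, suppose that $\alpha$ and $\alpha'$ are related by {\rm(R0)--(R2)}
through words of length at most $m$. If $N\ge\dep u+\dep v+m+5$, then tilings of
$\cR_N$ with words $u\alpha v$ and $u\alpha'v$ are joined by flips.
The same holds with {\rm(R3)} and trits allowed.
\end{lemma}

\begin{proof}
Two flips lower a horizontal domino by two floors if there are two vertical dominoes
immediately below it. Repeating this brings each hop to its lowest possible floor,
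which proves the first claim.

For the second claim, apply one relation at a time. Reserve three floors for it,
placing the preceding hops below them and the following hops above them.
Then (R1), written in two consecutive floors, is a flip, and so is (R2), written in one floor.
Relation (R3), written in two consecutive floors, is a trit.
\end{proof}

Conversely, tilings which differ by a flip have equal words.

\begin{lemma}\label{lem:generate}
Every closed word on a path, or on a square with two tokens, is trivial.
Every closed word on a box is a product of conjugates of loops.
\end{lemma}

\begin{proof}
On a path, take a closest pair of mutually inverse hops. A hop between them touching
their sites would give a closer pair, so they cancel.
On a square with two tokens, the graph of token sets consists of four paths of length
two joining the two diagonal sets. Relations (R0) and (R2) identify all four.

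It follows that, up to a loop, a hop along one side of a square equals a word along
the other three sides. A box has a snake-like Hamiltonian path, and by induction on
the dimension its other edges can be added one at a time, each completing a square.
Eliminate these edges in the reverse order.
\end{proof}

\section{Twist and hopfions}\label{sec:twist}

Let $d\ge4$. Give a domino $\{x,x+e_i\}$ the sign $(-1)^{x_1+\dots+x_{i-1}}$.
A tiling $\bt$ is a bijection from black to white cells. Following \cite{KS1},
$(-1)^{\Tw(\bt)}$ is the sign of this bijection, for fixed numberings of the cells,
times the product of the signs of the dominoes. Flips preserve $\Tw$ and trits change it.
Extending two tilings in the same way preserves the difference of their twists.

A \textit{hopfion} is a conjugate of a loop. Inserting one in a word changes the twist,
since it is removed by a single use of (R3). The following fact is proved in the Appendix.

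\begin{prop}\label{prop:local}
Let $\Delta$ be a box with at least three sides of length at least $16$, carrying at
least two tokens and at least two vacancies. Then all hopfions at this token set
are equal to one element $\tau$, and every closed word equals $1$ or $\tau$.
In particular, $\tau^2=1$.
\end{prop}

\begin{definition}
A \textit{timed word} is a word from $p_0$ to $p_N$ whose hops carry nondecreasing
times in $[1,N]$. It is \textit{$r$-tame} if, after deleting at most $r$ hops,
hops of equal time are disjoint. Two timed words are \textit{$r$-close at $(a,z)$}
if they become identical after deleting from each at most $r$ hops, all within
distance $r$ of $(a,z)$.

A point $(a,z)$ is \textit{$r$-active} if, at some moment within $r$ of time $z$,
there are two tokens and two vacancies within distance $r$ of $a$.
It is \textit{$r$-accessible} if it is joined to time $1$ by a chain of $r$-active
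points with steps at most $r$.
\end{definition}

The word of a tiling is timed by floors, with the hops of each floor listed in a
fixed order. Fix a short hopfion $\kappa$ at $p_0$, near a corner of $D$.
Below, ``bounded'' means bounded in terms of $r$ and $d$.

\begin{lemma}\label{lem:surgery}
There is an even $M=M(r,d)$ such that the following holds in $\cR_{N+M}$
for any $r$-tame words $w,w'$ which are $r$-close at $(a,z)$.
\begin{enumerate}
\item Tilings with words $w$ and $w'$ are joined by flips and trits.
\item Suppose that $D$ has three sides of length at least $16$ and that $(a,z)$ is
$r$-accessible for $w$. Then for each $i\in\{0,1\}$ there is $i'\in\{0,1\}$ such that
tilings with words $\kappa^iw$ and $\kappa^{i'}w'$ are joined by flips.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the set of sites within distance $r$ of $a$. Go through the hops with times in
$[z-r,z+r]$, marking a hop if it meets $Y$ or shares a site with an earlier marked hop.
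By tameness, the marked hops are bounded in number and lie in a box $\Delta\supset Y$
of bounded size. The unmarked hops are the same in both words, and
those in this time interval commute to its beginning. Thus, up to (R0),
\[ w=u\alpha v,\qquad w'=u\alpha'v,\qquad \dep u+\dep v\le N+O(r), \]
where $\alpha,\alpha'$ are words of bounded length on $\Delta$ with the same endpoints.
By Lemma~\ref{lem:generate} they are related by (R0)--(R3).
Up to translation there are finitely many such situations, so the intermediate words
can be taken of bounded length. Lemma~\ref{lem:dictionary} gives item 1.

For item 2, enlarge $\Delta$ so that Proposition~\ref{prop:local} applies.
Either $\alpha'=\alpha$, and flips suffice, or $\alpha'=\tau\alpha$.
In the second case flips take $w'$ to $w$ with a hopfion of bounded size inserted
near $(a,z)$. Such a hopfion can be inserted near every point of the chain.
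For two consecutive points, repeat the marking with a larger radius covering both insertions.
Each of them multiplies the local word by $\tau$, so the results are joined by flips.
All points of time $1$ are active, so the hopfion can be brought to the position of
$\kappa$. Finally, $\kappa^2=1$. Every step uses the same bounded number of extra floors.
\end{proof}

\section{Sheared pipes and staggered shells}\label{sec:pipes}

\subsection{The sheared pipes construction}

Cut a tiled region into \textit{layers} perpendicular to some coordinate axis, and project
them to subsets $S_1,\dots,S_m$ of $\ZZ^{d-1}$. We call the region \textit{staggered}
if $S_j=S_{j+1}+\varepsilon_j$ for a unit vector $\varepsilon_j$, for each $j$.
Dominoes joining two layers are \textit{posts}. Let $k_j$ be the number of posts
between layers $j$ and $j+1$, with $k_0=k_m=0$.

In \cite{KhS}, the pipes running along the hyperplane between two layers visit their
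dominoes alternately. We shift one layer before connecting the pipes.
Fix $j$, write $\varepsilon=\varepsilon_j$, and call layer $j$ lower and layer $j+1$ upper.
Draw on $S_j$ the dominoes contained in the lower layer, and those contained in the
upper layer translated by $\varepsilon$. The components of this graph are
the \textit{sheared pipes}. They are cycles or paths, possibly consisting of one vertex.

A vertex $c$ represents the lower cell $c$ and the upper cell $c-\varepsilon$.
Each of these cells which belongs to a post gives one end of a pipe.
The end is \textit{inner} if the post joins our two layers, and \textit{outer} otherwise.
A pipe with two inner ends is a \textit{short circuit}.
There are $2k_j$ inner ends and $k_{j-1}+k_{j+1}$ outer ends, which gives
the conservation law
\begin{equation}\label{eq:flux}
2k_j-k_{j-1}-k_{j+1}=2\,\#\{\text{short circuits}\}-2\,\#\{\text{pipes with two outer ends}\}.
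\end{equation}

\begin{lemma}\label{lem:circuit}
Suppose that a tiling $\bt$ of $\cR_N$ restricts to a tiling of a staggered region
with a short circuit. Then the region can be retiled with two posts fewer.
The words of the old and new tilings are joined by a sequence of $r$-tame words,
consecutive ones being $r$-close at a point of the pipe, for an absolute constant $r$.
\end{lemma}

\begin{proof}
Let the pipe be $c_0,\dots,c_q$. By symmetry we may assume that its first end is
the lower cell $c_0$. Remove that post, leaving a hole at $c_0$ in each layer.
A hole \textit{jumps} over an adjacent cell by being matched with it, and the former
partner of that cell becomes the hole.

Let the upper hole jump over $c_0-\varepsilon$ to $c_1-\varepsilon$,
then the lower hole over $c_1$ to $c_2$, then the upper hole over $c_2-\varepsilon$
to $c_3-\varepsilon$, and so on. Each domino of the pipe is used once.
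If $q$ is odd, the holes end at $c_{q-1}$ and $c_q-\varepsilon$, and the other post is at $c_q$.
If $q$ is even, they end at $c_q$ and $c_{q-1}-\varepsilon$ (both at $c_0$ if $q=0$),
and the other post is at $c_q-\varepsilon$. In either case both holes are adjacent to
that post. Remove it and match its cells with the holes.

We now give a word to each intermediate configuration. Define its token sets as for a
tiling. The holes have opposite colors, so one destroys a token and the other creates one.
We make these two events simultaneous. If their floors differ by at most one,
both can be moved to a common level. Otherwise the holes are $(a,z)$ and $(b,z+2)$ with
$a,b$ adjacent. One of $(a,z+1)$, $(b,z+1)$ is the cell just jumped over, so these two
cells do not form a post. We perform first the hop of floor $z+1$ at $b$, if there is one,
then the two events, and then the rest of that floor.

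Finally, replace the two events by a word with the same effect along a shortest path
between their sites. This path has length at most two.
The resulting words are tame, and each jump changes boundedly many nearby hops.
\end{proof}

\subsection{A staggered shell and the theorem on flips and trits}

A box is not staggered, but a thin shell makes it so. We let the shifts
$\varepsilon_j$ alternate in sign, so that they do not accumulate.

\begin{proof}[Proof of Theorem~\ref{theo:trits}]
We use induction on $n$. For $n=1$, tilings of a rectangle are joined by flips \cite{T}.
Let $n\ge2$ and add four floors. By flips, move two of them to the bottom and
fill all four with dominoes parallel to the first axis. The original tiling now
occupies floors $3,\dots,N+2$.

Take layers perpendicular to the $n$th axis. In the layer $a_n=j$ keep floors
$2,\dots,N+2$ if $j$ is odd, and floors $3,\dots,N+3$ if $j$ is even.
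This is a tiled staggered region. If it has posts, the left side of \eqref{eq:flux}
is positive at the first $j$ where $k_j$ is maximal, so there is a short circuit.
By Lemmas~\ref{lem:circuit} and \ref{lem:surgery}, flips and trits remove two posts
with the help of boundedly many further floors. These floors are vertical
again afterwards and can be reused.

Eventually no posts remain. Each slice $a_n=j$ is then a tiled box of dimension $d-1$,
and the induction hypothesis applies to the slices separately.
\end{proof}

\section{Key examples}\label{sec:examples}

The first two examples are used in the Appendix. The third shows that extra space is necessary.

\begin{example}\label{ex:two}
Let $f=(b,a,a',b')$ and $g=(b,a,a'',b'')$ be two squares with a common edge $ab$.

(i) Put tokens at $a,b'$ only, and exchange them by
\[ \sigma=\hop ab\hop b{b''}\;\hop{b'}b\hop ba\;\hop{b''}b\hop b{b'}. \]
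If the middle pair of hops is rerouted through $a'$, the word reduces to a closed word
on $f$ with two tokens, which is trivial. If instead the first pair is rerouted through
$a''$, we get a conjugate of a closed word on $g$ with two tokens.
So $\sigma$ is conjugate both to the one-token loop of $f$ passing from $b$ to $a$,
and to the one-token loop of $g$ passing from $a$ to $b$.

(ii) For tokens at $b',a,b''$, two applications of (R2) give
\[ \hop{b'}b\hop a{a'}\hop{b''}{a''}=\hop{b'}{a'}\hop a{a''}\hop{b''}b. \]
Multiply by $\hop b{b''}\hop{a'}a$ on the left and by $\hop b{b'}\hop{a''}a$ on the right.
After cancellation,
\[ \hop b{b''}\hop{b''}{a''}\hop{a''}a=\hop{a'}a\hop{b'}{a'}\hop b{b'}. \]
Thus, for tokens at $b,b',a'$, a one-token loop of $g$ equals a one-vacancy loop of $f$.
\end{example}

\begin{example}\label{ex:cube}
Put two tokens on the vertices of a three-dimensional cube, and classify token sets
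by the number $0$, $1$ or $2$ of tokens on the top face. Closed words within class $0$
or $2$ are trivial. Closed words within class $1$ commute, because the tokens
move on disjoint cycles.

Up to words within the classes, all hops from class $0$ to class $1$ are equal.
Indeed, the second token can be moved freely on the rest of the bottom face.
If the tokens are at adjacent sites $a,b$, below $a^+,b^+$, then (R2) gives
$\hop b{b^+}=\hop a{a^+}\hop{a^+}{b^+}\hop ba$.
The same holds for class $2$. Hence every excursion out of class $1$ can be removed,
and the group is abelian. By Example~\ref{ex:two}(i), all loops are conjugate up to
inversion. So all loops at a given token set generate the same subgroup.
\end{example}

\begin{example}\label{ex:frozen}
Index the axes of $\{0,1\}^8$ by the field $\FF_8$, put $s(x)=\sum_i x_i\,i$, and fix
$\mu\in\FF_8\setminus\{0,1\}$. Match each even cell $x$ in direction $\mu s(x)$.
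Its partner has $s$-value $(1+\mu)s(x)$, which determines the direction, so this is a tiling.
A flip would need two even cells at distance two with the same $s$-value.
A trit omitting the odd corner $y$ would need a $3$-cycle of the map
$i\mapsto\mu(s(y)+i)$, which has order $7$. So neither move is available.
\end{example}

\section{Proof of the main theorem on flips and twist}\label{sec:main}

Let $D^+$ be obtained from $D$ by extending its last side to $[0,L_n+1]$.
We extend tilings to $D^+\times[1,N]$ by dominoes parallel to the first axis.
This time the layers are the floors, so posts are vertical dominoes.
Keep $0\le a_n\le L_n$ in odd floors and $1\le a_n\le L_n+1$ in even floors.
This is a tiled staggered region. The omitted part of each floor is its \textit{margin},
and stays tiled as it is.

To avoid trits, we need a short circuit from which a hopfion can be carried away.

\begin{lemma}\label{lem:accessible}
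Suppose that a tiling of this staggered region has posts, but no two of them form a flip.
Then there is a short circuit all of whose points are $r$-accessible, for an absolute
constant $r$. They remain accessible for all the words of Lemma~\ref{lem:circuit}.
\end{lemma}

\begin{proof}
Choose levels $z_0$ and $z_1>z_0+1$ without posts, such that all levels between them have posts.
Call a horizontal domino \textit{crowded} if within distance $10$ of it there are two
horizontal dominoes in one floor, possibly including itself. Call it \textit{grounded}
if a chain of crowded dominoes, with steps at most $10$, joins it to floor $1$.

Two horizontal dominoes in one floor give two tokens and two vacancies at both levels
bounding that floor. The words of Lemma~\ref{lem:circuit} change the token set at
one level only. So it suffices to find a short circuit which stays within a
bounded distance of grounded dominoes.

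In floors $1$, $z_0+1$ and $z_1$ all posts point the same way, so of any two adjacent
cells at least one lies in a horizontal domino. These floors are linked by the margins.
Hence every horizontal domino in these floors, or touching $a_n=0$ or $a_n=L_n+1$, is grounded.

For $z_0<z<z_1$, divide the horizontal dominoes of floors $z,z+1$ into \textit{clusters}
by linking those whose projections to $D^+$ meet or are adjacent.
In a cluster of size at least three, each domino lies in a connected triple and is
therefore crowded. Thus, if a cluster contains a grounded domino, all its crowded
dominoes are grounded, and all its dominoes are next to grounded ones.
We call such a cluster grounded.

Put $s(a,z)=1$, $-1$ or $0$ according as the cell $(a,z)$ is matched upwards, downwards
or horizontally. Give a pipe vertex $c$ at level $z$ the \textit{value}
\[ \nu(c)=s(c,z)-s(c',z+1),\qquad c'=c-\varepsilon_z, \]
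where $\varepsilon_z=\pm e_n$. This is its number of inner ends minus its number of outer
ends. The total value over our levels is
\begin{equation}\label{eq:total}
\sum_{z_0<z<z_1}(2k_z-k_{z-1}-k_{z+1})=k_{z_0+1}+k_{z_1-1}>0.
\end{equation}
Assign $c$ to a cluster if $c$ or $c'$ lies in the projection of that cluster.
There is at most one such cluster, and all vertices of a pipe with at least one edge
are assigned to the same one. A one-vertex pipe has value at most $0$, since no two posts
form a flip. Hence unassigned vertices have value at most $0$, and a cluster of
positive value contains a short circuit. By \eqref{eq:total}, it remains to show that
the values of the ungrounded clusters add up to zero.

For a horizontal domino $h$ in floor $z$, define its flux by
\[ \varphi(h)=\sum_{(a,z)\in h}\bigl(s(a+e_n,z)+s(a-e_n,z)\bigr). \]
Writing $g(a)=s(a,z)+s(a,z+1)$, we have
\[ 2\nu(c)=\bigl[s(c,z)+s(c',z)\bigr]-\bigl[s(c,z+1)+s(c',z+1)\bigr]+\bigl[g(c)-g(c')\bigr]. \]
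Sum this over the vertices of an ungrounded cluster $C$. The last bracket telescopes to zero,
because $C$ avoids the two walls and $g(a)=0$ whenever both cells over $a$ belong to posts.
Each of the first two brackets vanishes when both of its cells belong to posts,
since these must point in opposite directions. Therefore
\begin{equation}\label{eq:cluster}
2\nu(C)=\sum_{h\in C,\ \text{floor }z}\varphi(h)-\sum_{h\in C,\ \text{floor }z+1}\varphi(h).
\end{equation}
If $h$ is not crowded, the cells around it in its floor belong to posts of alternating
directions, and $\varphi(h)=0$. If $h\in C$ is crowded, then it is not grounded.
It lies in exactly two clusters, at the levels below and above it, and both are ungrounded.
Its two contributions to \eqref{eq:cluster} cancel, as required.
\end{proof}

We can now prove the main result in a more precise form.

\begin{theo}\label{theo:precise}
For $d\ge4$ there is $M=M(d)$ with the following property.
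Suppose that $D$ has three sides of length at least $16$.
Then two tilings of $\cR_N$ with the same twist, extended to $D^+\times[1,N]$,
are joined by flips after adding $M$ floors.
\end{theo}

\begin{proof}
Start from either tiling. If two posts form a flip, perform it. Otherwise, if there are
posts, remove two of them by Lemmas~\ref{lem:accessible} and \ref{lem:circuit}.
By item 2 of Lemma~\ref{lem:surgery}, this takes only flips and boundedly many extra floors,
provided that we allow the prefix $\kappa$. In the end each floor is tiled separately.

Let $M_1$ be the constant of Theorem~\ref{theo:trits}. Slide $M_1$ vertical floors to
just above a given floor. Apply that theorem with height $1$ to make all dominoes
of this floor parallel to the first axis. Throughout the process, every level is within
$M_1+1$ of a level whose token set is a checkerboard. Tokens and vacancies move by at most
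one step per floor, so all points are $r$-accessible for some $r=r(d)$.
Item 2 of Lemma~\ref{lem:surgery} again replaces each move by flips. Treat all floors in turn.

We have joined the tiling by flips to one with word $w_*$ or $\kappa w_*$,
where $w_*$ is fixed. These two have different twists, so the twist decides which one is reached.
\end{proof}

Theorem~\ref{theo:main} follows. First add a collar of width $8$, so that all sides are at least $16$.
A wider collar supplies the two wall layers and the extra floors, which flips make vertical.
The converse is the invariance of the twist.

\section{A 3D fork example}\label{sec:fork}

Here we prove Theorem~\ref{theo:fork}. Let $b$ be a large integer.
The disk $D$ consists of the \textit{room} $[1,8]\times[1,6]$ and three \textit{arms}
of width one. The arms continue rows $1,3,5$ to the right by $200b$, $2b$ and $200b$ sites.
Let $u_i$ be the excess of tokens in the $i$th arm, compared with $p_0$. Put
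\[ \xi=u_1+u_2/2,\qquad \eta=u_2,\qquad\text{so that }|\eta|\le b. \]

\textit{The two tilings.}
When $u_1+u_2+u_3=0$, represent $u$ by a token set which differs from $p_0$ only in the
arms. If $u_i>0$, fill the $u_i$ farthest odd sites of arm $i$. If $u_i<0$, empty its $|u_i|$
farthest even sites. Extend the arms along their rows and along column $6$, to form
three legs meeting at $(6,3)$. A \textit{transfer} $[ij]$ moves one unit from $u_i$ to $u_j$ by
one hop along each edge of the path between the two affected sites.
It takes two floors: first the hops from even sites, then those from odd sites.

Let $\bt_0$ be the tiling of height $N=200b$ with word
\[ [32]^b\,[31]^{48b}\,[21]^b\,[23]^b\,[13]^{48b}\,[12]^b. \]
Let $\bt_1$ be obtained by replacing each $[ij]$ with $[ji]$.
In the $(\xi,\eta)$-plane both words go around translates of one hexagon,
with $\oint\eta\,d\xi=97b^2$. The first visits $\eta=b$ before $\eta=-b$, and the second
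does the opposite.

These words are equal. By \cite{S}, for a rectangle of even area with both sides at least $3$,
the twist identifies the group of closed words at $p_0$ with $\ZZ$.
For the room, a generator is a hopfion $\theta$ in $[1,4]^2$, and $\theta$ commutes with all transfers.
Consider three transfers around an elementary triangle of the $u$-lattice.
The content of each leg deviates by at most one. Since words on a path are determined
by their endpoints, we may store this deviation in the first two sites of the leg.
So the triangle equals a closed word in the room which is independent of $u$,
and hence a fixed power of $\theta$. The two hexagons contain the same numbers of triangles
of each kind. Thus $\bt_0$ and $\bt_1$ are joined by flips after adding enough floors.

\medskip

\textit{Helicity.}
As in \cite{KhS}, we measure helicity by signed crossings in a projection, now for the trajectories
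of the tokens. Give a hop from $(x,y)$ to $(x,y+1)$ the weight
\[ x+\#\{\text{tokens }(x',y):x'>x\}-\#\{\text{tokens }(x',y+1):x'<x\}. \]
Its inverse has the opposite weight, and hops along rows have weight zero.
The total weight $H$ respects (R0)--(R2), as a direct check shows, so it is a flip invariant.

Consider a tiling of height $N+M$ with $M\le b/2$. Only $O(b)$ hops change rows,
since they all lie in the room. Up to $O(1)$, a hop from the row of arm $i$ to the next row
has weight equal to the content of that arm. The net number of these hops up to any given time is
$-(u_1+\dots+u_i)+O(1)$, and $u_1+u_2+u_3=O(1)$. Summation by parts gives
\[ H=\oint u_1\,du_2+O(b)=-\oint\eta\,d\xi+O(b). \]

Record $(\xi,\eta)$ every $\lceil\sqrt b\,\rceil$ floors, and join these points into a closed
polygon. This changes the integral by $O(b^{3/2})$. In $K$ floors each $u_i$ changes by at
most $K/2+1$. Hence the polygon has length $T\le N+M+O(\sqrt b)$ in the norm
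\[ 2\max(|du_1|,|du_2|,|du_1+du_2|)=\max(2|d\xi|+|d\eta|,\,2|d\eta|). \]

\textit{The obstruction.}
Suppose that our tiling is joined by flips to $\bt_0$ with $M$ floors added.
Then $A=\oint\eta\,d\xi=97b^2+o(b^2)$, while $bT/2\le100.25\,b^2+o(b^2)$.
The polygon must reach $\eta=0.9b$, since otherwise
\[ A=\oint(\eta+0.05b)\,d\xi\le0.95\,bT/2<96b^2. \]
Likewise it reaches $\eta=-0.9b$.
Comparing the integrands separately for $|d\xi|\le|d\eta|/2$ and $|d\xi|\ge|d\eta|/2$, we get
\[ \oint\bigl(b-|\eta|/2\bigr)\,|d\eta|\le bT/2-A<3.5\,b^2. \]
An excursion of $\eta$ away from zero, of height $hb$, contributes at least $(2h-h^2/2)b^2$ to the left side.
Two excursions of height $0.9b$ and a third of height $b/2$ would contribute $3.665\,b^2$.

So exactly two excursions reach height $b/2$. One is positive and one is negative, and both reach $0.9b$.
A flip changes $\eta$ by at most one, and therefore preserves the order of these excursions.
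The order is different for $\bt_0$ and $\bt_1$, so more than $b/2$ floors are needed.
Since $|D|=402b+48$, this proves Theorem~\ref{theo:fork}.

\section{Appendix: The group of local words}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The relations are symmetric in tokens and vacancies, so we may assume that the number
$j$ of tokens is at most $|\Delta|/2$. A \textit{cube} here is a three-dimensional unit cube,
and a square is \textit{light} if it has exactly one token.

\smallskip

1) An equality of words supported in a set $X$ may be tested after rearranging the tokens
by any word outside $X$. If $X$ is a union of two squares or cubes, all rearrangements outside
$X$ are possible, because $\Delta\setminus X$ is connected. Indeed, a box meets at most
one of the coordinate lines through a site outside it. So every site outside $X$ lies on a long line
missing $X$. This line meets a perpendicular slice missing $X$, and such slices
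in different directions intersect.

\smallskip

2) Light squares containing the same token have loops generating the same subgroup.
If they are adjacent faces of a cube, put exactly one token on the two remaining
sites of the cube and use Example~\ref{ex:cube}. In general, join them by a sequence
of squares through the token, consecutive ones being adjacent faces of a cube,
and first clear these squares of other tokens.

\smallskip

3) The same is true for light squares with different tokens $x$ and $y$.
Take a shortest path from $x$ to $y$ and a cube $Q$ containing its last edge.
For each other edge of the path, take a square containing that edge but not $y$.
By step 1, clear $Q$ and these squares of all other tokens.
There is room for this, since they contain fewer than $|\Delta|/4$ sites.

Move the first token along the path until it is adjacent to $y$. Each hop runs along a
light square, and avoids one of the three faces of $Q$ at $y$. By step 2, conjugation
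by the hop carries the subgroup of each token to the subgroup of that token.
At the end the two subgroups coincide, by Example~\ref{ex:cube}.

\smallskip

4) We construct cyclic subgroups $G_p$, one at each token set $p$, which correspond
under conjugation by every hop.

Suppose that $j\le14$, and consider a hop along an edge $e$. We claim that some
light square contains $e$ or avoids $e$. The set $p\cup e$ has at most $15$ sites.
So, in a long direction perpendicular to $e$, some slice meeting this set is next to a
slice missing it. In the first slice take a site $a\in p\cup e$ with a neighbor
outside $p\cup e$. These two sites and their neighbors in the empty slice form the
required square if $a\notin e$. If $a\in e$, take $e$ and its neighbors in the empty slice instead.
By step 3 we may therefore let $G_p$ be generated by the loop of any light square.

Suppose that $j\ge15$. A cube which is neither full nor empty supports a hopfion,
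and we claim that all such hopfions generate one subgroup $G_p$. Given two of them,
there is a token outside their two cubes. Use it to make a light square $g$ far from both.
Each hopfion is a conjugate of a loop by a word avoiding $g$. By step 3, preceded if necessary
by Example~\ref{ex:two}(ii), it generates the same subgroup as the loop of $g$.
Every hop lies in a cube which is neither full nor empty, so these subgroups correspond under hops.

\smallskip

5) In both cases every loop generates $G_p$, by Example~\ref{ex:two}(ii), and hence so does
every hopfion. By Lemma~\ref{lem:generate}, $G_p$ is the whole group.
Finally, take three squares on one edge, and orient their one-token loops alike along that edge.
By Example~\ref{ex:two}(i), each loop is conjugate to the inverse of each of the other two,
and hence to its own inverse. Since the group is cyclic, it has order at most two.
\end{proof}

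\end{document}
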